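\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\renewcommand\vec[1]{\boldsymbol{#1}}
\newcommand\T{\mathbb{T}}

\begin{document}

\title{Solitons of a logarithmic lattice model in any dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vekslerchik's model with logarithmic interaction has $N$-soliton solutions on
the cubic lattice when its couplings add up to zero. We extend this result to
the hypercubic lattice of any dimension $d$. A new reduction to the lattice
potential KdV equation gives two sets of real nonsingular $N$-soliton solutions,
whose wave vectors span $\mathbb{R}^{d}$ for $N \ge d$. We also prove that the
zero-sum restriction is necessary for a single oblique soliton to exist, and
that for $d \ge 3$ the model has positive algebraic entropy, in spite of its
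solitons.
\end{abstract}

\section{Introduction.}

In \cite{V17} Vekslerchik introduced a scalar model on the cubic lattice with
three couplings $\Gamma_{i}$. Assuming $\sum_{i}\Gamma_{i}=0$, he reduced it to
the Hirota--Ablowitz--Ladik system and obtained $N$-soliton solutions. He left
two questions open: whether the restriction on the couplings is needed, and
whether the model is integrable, as its solitons suggest.

Our main result is that the dimension can be arbitrary. For every $d$ and all
nonzero couplings with zero sum, we reduce the model on $\mathbb{Z}^{d}$ to an
integrable system (propositions \ref{p:star} and \ref{p:main}) and derive
$N$-soliton solutions that depend essentially on all $d$ coordinates
(propositions \ref{p:dark} and \ref{p:kink}). Our scheme contains the reduction
of \cite{V17} as an exceptional case that exists only for $d=3$
(proposition \ref{p:class}). The solutions that we obtain are new for $d=3$ too.

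We then turn to the two open questions. Without the restriction there are no
solitons whose wave vector is in general position (proposition \ref{p:nec}).
With or without it, the model has exponential degree growth for $d\ge3$, so it
is not integrable in the sense of algebraic entropy (proposition \ref{p:ent}).

\section{Model.}

Let $\Lambda=\mathbb{Z}^{d}$, $d\ge2$, have the basis
$\vec e_{1},\dots,\vec e_{d}$, and let $\Gamma_{1},\dots,\Gamma_{d}$ be nonzero
real constants. The action is
\begin{equation}
  \mathcal{S}=\sum_{\vec n\in\Lambda}\sum_{i=1}^{d}
  \Gamma_{i}\ln\left[1+u(\vec n)u(\vec n+\vec e_{i})\right].
\end{equation}
We denote the $2d$ bonds $\pm\vec e_{i}$ by $\vec b$ and put
$\Gamma_{\pm\vec e_{i}}=\Gamma_{i}$. The field equation, which does not depend
on the branch of the logarithm, is
\begin{equation}
  \sum_{\vec b}\Gamma_{\vec b}\,
  \frac{u(\vec n+\vec b)}{1+u(\vec n)u(\vec n+\vec b)}=0 .
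\label{main}
\end{equation}

Let $\Lambda^{+}$ and $\Lambda^{-}$ consist of the sites with even and odd
$\sum_{i}n_{i}$. Following \cite{V17}, we write
\begin{equation}
  u=w \ \text{ on }\Lambda^{+},\qquad u=-1/w \ \text{ on }\Lambda^{-},
\label{uw}
\end{equation}
and define
\begin{equation}
  G=\sum_{i=1}^{d}\Gamma_{i},\qquad
  W(\vec n)=\sum_{\vec b}\frac{\Gamma_{\vec b}}{w(\vec n)-w(\vec n+\vec b)} .
\end{equation}
The left-hand side of \eqref{main} equals $W$ on $\Lambda^{+}$ and $w^{2}W-2Gw$
on $\Lambda^{-}$. So for $G=0$ the field equation becomes $W=0$.

For $d=2$ and $G=0$ this is a known integrable lattice of the Toda type
\cite{A00,A01,BS02}. For $d=3$ and $G=0$ it is the model of \cite{V17}.
Solutions of these two models can be lifted to higher dimensions trivially, by
dividing the indices into groups and letting $u$ depend only on the sum of the
$n_{i}$ in each group. Such solutions are functions of at most three linear
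combinations of the coordinates. We look for solutions without this degeneracy.

\section{Ansatz and reduction.}

In this section we formulate a general three-leg ansatz, solve its conditions in
any dimension, and compare the outcome with earlier constructions.

\subsection{Three-leg reduction.}

Take an auxiliary lattice $\mathbb{Z}^{M}$ with the basis $\vec f_{l}$, and
pairwise distinct constants $\lambda_{l}$. We call the vectors $\pm\vec f_{l}$
\emph{steps} and put $\lambda(\pm\vec f_{l})=\lambda_{l}$. The lattice potential
KdV equation, H1 in the list of \cite{ABS03}, is
\begin{equation}
  \left[z(\vec x)-z(\vec x+\vec g+\vec h)\right]
  \left[z(\vec x+\vec g)-z(\vec x+\vec h)\right]
  =\lambda(\vec g)-\lambda(\vec h),
\label{H1}
\end{equation}
where $\vec g\ne\pm\vec h$ are steps. There is one equation for each elementary
square, because \eqref{H1} is the same whichever of the four vertices is taken
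as $\vec x$.

Assign to each bond $\vec b$ two steps $\vec g_{\vec b}\ne\pm\vec h_{\vec b}$,
and put $\vec\gamma_{\vec b}=\vec g_{\vec b}+\vec h_{\vec b}$. We call this
assignment a \emph{star} if the vector
\begin{equation}
  \vec s=\vec\gamma_{\vec b}+\vec\gamma_{-\vec b}
\label{S1}
\end{equation}
does not depend on $\vec b$, and if
\begin{equation}
  \sum_{\vec b}\Gamma_{\vec b}\,
  \frac{\phi(\vec g_{\vec b})-\phi(\vec h_{\vec b})}
       {\lambda(\vec g_{\vec b})-\lambda(\vec h_{\vec b})}=0
\label{S2}
\end{equation}
for every function $\phi$ on the set of steps. A star is \emph{nondegenerate} if
the $d$ vectors $\vec a_{i}=\vec\gamma_{\vec e_{i}}-\vec s/2$ are linearly
independent. Define
\begin{equation}
  \vec x(\vec n)=\sum_{i=1}^{d}n_{i}\vec a_{i}+
  \begin{cases} 0 & (\vec n\in\Lambda^{+}),\\
                \vec s/2 & (\vec n\in\Lambda^{-}).\end{cases}
\end{equation}
By \eqref{S1}, $\vec x(\vec n\pm\vec b)=\vec x(\vec n)\pm\vec\gamma_{\vec b}$
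for $\vec n\in\Lambda^{\pm}$. In particular, $\vec x(\vec n)\in\mathbb{Z}^{M}$.

Now let $w(\vec n)=z(\vec x(\vec n))$. For $\vec n\in\Lambda^{\pm}$ and
$\vec x=\vec x(\vec n)$, equation \eqref{H1} gives
\begin{equation}
  \frac{1}{w(\vec n)-w(\vec n\pm\vec b)}
  =\frac{z(\vec x\pm\vec g_{\vec b})-z(\vec x\pm\vec h_{\vec b})}
        {\lambda(\vec g_{\vec b})-\lambda(\vec h_{\vec b})} .
\label{leg}
\end{equation}
Hence $W(\vec n)$ is the left-hand side of \eqref{S2} with
$\phi(\vec g)=z(\vec x\pm\vec g)$, and it vanishes. The choice $\phi=\lambda$ in
\eqref{S2} shows that $G=0$. This proves the following statement.

\begin{proposition}\label{p:star}
Given a star, let $z$ satisfy \eqref{H1} on the squares that occur in
\eqref{leg}. Then $w(\vec n)=z(\vec x(\vec n))$ gives, through \eqref{uw}, a
solution of the field equation \eqref{main}, provided that $w\ne0$ on
$\Lambda^{-}$.
\end{proposition}

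The proviso can always be met by adding a constant to $z$.

\subsection{Twisted cycles.}\label{s:twist}

It remains to find a nondegenerate star. Assume $G=0$ and split
$\{1,\dots,d\}$ into minimal nonempty blocks in each of which the couplings add
up to zero. Every block has at least two elements, and for generic couplings
there is only one block. Let $\pi$ be a permutation whose cycles are these
blocks. The equations
\begin{equation}
  \lambda_{i}-\lambda_{\pi(i)}=\Gamma_{i}\qquad(i=1,\dots,d)
\label{lam}
\end{equation}
determine the $\lambda_{i}$ up to one additive constant per block. Within a
block the $\lambda_{i}$ are distinct, by minimality. We choose the constants so
that all of them are distinct.

Take $M=d$, signs $\epsilon_{i}=\pm1$, and
\begin{equation}
  \vec g_{\pm\vec e_{i}}=\pm\vec f_{i},\qquad
  \vec h_{\pm\vec e_{i}}=\mp\epsilon_{i}\vec f_{\pi(i)} .
\label{twist}
\end{equation}
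Then $\vec s=0$, and the left-hand side of \eqref{S2} is
\begin{equation}
  \sum_{i=1}^{d}\left[\phi(\vec f_{i})+\phi(-\vec f_{i})
  -\phi(\vec f_{\pi(i)})-\phi(-\vec f_{\pi(i)})\right]=0 .
\end{equation}
So \eqref{twist} is a star for any choice of signs. The map $\vec x(\vec n)$ is
linear:
\begin{equation}
  x_{\pi(i)}(\vec n)=n_{\pi(i)}-\epsilon_{i}n_{i}.
\label{xn}
\end{equation}
If all $\epsilon_{i}=1$, this map has a kernel and a dimension is lost. We
therefore \emph{twist} each cycle, taking $\epsilon_{i}=-1$ for exactly one $i$
in each block. If now $\vec x(\vec n)=0$, then going once around a cycle gives
$n_{i}=-n_{i}$. Hence $\vec n=0$, and the star is nondegenerate. We have
obtained our main result.

\begin{proposition}\label{p:main}
Let $d\ge2$ and $G=0$, and choose $\pi$, $\lambda_{i}$ and $\epsilon_{i}$ as
above. Then the linear map \eqref{xn} has rank $d$. Every solution $z$ of
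\eqref{H1} on $\mathbb{Z}^{d}$ without zeros gives a solution of the
$d$-dimensional field equation \eqref{main}, through \eqref{uw} and
$w(\vec n)=z(\vec x(\vec n))$. When there is one block, one can take
\begin{equation}
  w(\vec n)=z(n_{1}+n_{d},\;n_{2}-n_{1},\;\dots,\;n_{d}-n_{d-1}).
\end{equation}
\end{proposition}

Equation \eqref{H1} is multidimensionally consistent \cite{ABS03}: generic
values on the coordinate axes extend to a unique solution on $\mathbb{Z}^{d}$.
The solutions in proposition \ref{p:main} are thus parametrized by $d$ arbitrary
functions of one variable.

\subsection{Relation to known reductions.}

Summing three-leg forms around a vertex is the method by which Bobenko and Suris
obtained Toda-type equations on planar graphs \cite{BS02} (see also \cite{A01}).
Restrictions of solutions on $\mathbb{Z}^{M}$ to two-dimensional surfaces are
used in \cite{AV04} to construct solitons on quad-graphs, and they underlie the
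pluri-Lagrangian theory \cite{LN09,BPS14}. The new point here is that the
diagonals of the $2d$ squares \eqref{twist} generate a lattice of rank $d$, so
that the equation holds on a hypercubic lattice rather than on a surface.

The reduction of \cite{V17} is another case of proposition \ref{p:star}. It
corresponds to $M=4$ and the \emph{tetrahedral} star
\begin{equation}
  \vec\gamma_{\vec e_{i}}=\vec f_{0}+\vec f_{i},\qquad
  \vec\gamma_{-\vec e_{i}}=\vec f_{j}+\vec f_{k},\qquad \{i,j,k\}=\{1,2,3\}.
\label{tetra}
\end{equation}
In terms of the functions $q$ and $r$ of that paper, $z$ equals $r$, $q$ and
$-1/q$ on the layers $\sum_{l}x_{l}=0$, $1$ and $2$. Condition \eqref{S2} is
then the condition $\hat\Gamma_{i}=0$ imposed there. This star has no analogue
in higher dimensions.

\begin{proposition}\label{p:class}
Let $d\ge3$. Up to relabelling and reflecting the $\vec f_{l}$ and discarding
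unused ones, a nondegenerate star is of one of two kinds:
\begin{enumerate}
\item[(i)] $d=3$ and the star is \eqref{tetra};
\item[(ii)]
$\vec\gamma_{\pm\vec e_{i}}=\pm(\vec f_{i}-\epsilon_{i}\vec f_{\pi(i)})$ for a
permutation $\pi$ without fixed points, and on each cycle of $\pi$ the product
of the $\epsilon_{i}$ is $-1$ and $\Gamma_{i}/(\lambda_{i}-\lambda_{\pi(i)})$ is
constant.
\end{enumerate}
\end{proposition}

\noindent The proof is in appendix \ref{a:class}.

\section{Soliton solutions.}

We use one classical fact \cite{H81,M82} (see also \cite{V14}). Let
\begin{equation}
  \Omega(E_{1},\dots,E_{N})=\sum_{I\subseteq\{1,\dots,N\}}\;
  \prod_{m\in I}E_{m}\prod_{\substack{m,m'\in I\\ m<m'}}A_{mm'},\qquad
  A_{mm'}=\frac{(p_{m}-p_{m'})(q_{m}-q_{m'})}{(p_{m}-q_{m'})(q_{m}-p_{m'})},
\label{Omega}
\end{equation}
and let the shift $\T_{\xi}$ multiply each $E_{m}$ by $(\xi-p_{m})/(\xi-q_{m})$.
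Then
\begin{equation}
  (\xi-\eta)(\T_{\xi}\T_{\eta}\Omega)(\T_{\zeta}\Omega)
  +(\zeta-\xi)(\T_{\xi}\T_{\zeta}\Omega)(\T_{\eta}\Omega)
  +(\eta-\zeta)(\T_{\eta}\T_{\zeta}\Omega)(\T_{\xi}\Omega)=0 .
\label{fay}
\end{equation}
Solitons of quad-equations are well studied \cite{NAH09,HZ09}, and we claim no
novelty for the solutions of \eqref{H1} below. We derive them from \eqref{fay}
in the form that we need. Throughout this section $G=0$, and $\pi$,
$\lambda_{i}$, $\epsilon_{i}$ and $\vec x(\vec n)$ are those of section
\ref{s:twist}. Subscripts $\vec g$ and $\vec h$ denote translations of $\vec x$
by these steps.

\subsection{`Dark' solitons.}

By adding a constant, make all $\lambda_{l}>2$, and write
$\lambda_{l}=\alpha_{l}+\alpha_{l}^{-1}$ with $\alpha_{l}>1$. As in
\cite{V17,V14}, take $p_{m}=L_{m}$ and $q_{m}=1/L_{m}$, so that
\begin{equation}
  A_{mm'}=\left(\frac{L_{m}-L_{m'}}{L_{m}L_{m'}-1}\right)^{2}.
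\label{Adark}
\end{equation}
Let $\tau^{(k)}(\vec x)$ be the value of $\Omega$ at
\begin{equation}
  E_{m}=c_{m}L_{m}^{k}\prod_{l=1}^{d}K_{l}(L_{m})^{x_{l}},\qquad
  K_{l}(L)=\frac{\alpha_{l}-L}{\alpha_{l}L-1}.
\end{equation}
We attach the number $\alpha_{l}^{\pm1}$ to the step $\pm\vec f_{l}$, and denote
the numbers attached to $\vec g$ and $\vec h$ by $\xi$ and $\eta$. Then
$\T_{\xi}\tau^{(k)}=\tau^{(k+1)}_{\vec g}$ and $\T_{0}\tau^{(k)}=\tau^{(k+2)}$.
Identity \eqref{fay} with $\zeta=0$ gives the first of the bilinear equations
\begin{align}
  (\xi-\eta)\,\tau^{(k)}\tau^{(k)}_{\vec g\vec h}
  &=\xi\,\tau^{(k+1)}_{\vec g}\tau^{(k-1)}_{\vec h}
   -\eta\,\tau^{(k+1)}_{\vec h}\tau^{(k-1)}_{\vec g},
\label{b1}\\
  (\xi\eta-1)\,\tau^{(k)}_{\vec g}\tau^{(k)}_{\vec h}
  &=\xi\eta\,\tau^{(k+1)}_{\vec g\vec h}\tau^{(k-1)}
   -\tau^{(k+1)}\tau^{(k-1)}_{\vec g\vec h}.
\label{b2}
\end{align}
The second follows from the first by replacing $\vec h$ with $-\vec h$ and
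translating by $\vec h$.

Put $F=\prod_{l}\alpha_{l}^{x_{l}}$ and
\begin{equation}
  z=F\,\frac{\tau^{(2)}}{\tau^{(0)}}\quad
  \Bigl(\textstyle\sum_{l}x_{l}\text{ even}\Bigr),\qquad
  \displaystyle z=\frac{1}{F}\,\frac{\tau^{(-1)}}{\tau^{(1)}}\quad
  \Bigl(\textstyle\sum_{l}x_{l}\text{ odd}\Bigr).
\end{equation}
At an even point, \eqref{b2} with $k=1$ and \eqref{b1} with $k=0$ give
\begin{equation}
  z-z_{\vec g\vec h}=(1-\xi\eta)\,F\,
  \frac{\tau^{(1)}_{\vec g}\tau^{(1)}_{\vec h}}
       {\tau^{(0)}\tau^{(0)}_{\vec g\vec h}},\qquad
  z_{\vec g}-z_{\vec h}=\frac{\eta-\xi}{\xi\eta\,F}\,
  \frac{\tau^{(0)}\tau^{(0)}_{\vec g\vec h}}
       {\tau^{(1)}_{\vec g}\tau^{(1)}_{\vec h}} .
\label{diffs}
\end{equation}
The product of these expressions is
$\xi+\xi^{-1}-\eta-\eta^{-1}=\lambda(\vec g)-\lambda(\vec h)$. Since every square
has an even vertex, $z$ solves \eqref{H1}. All points $\vec x(\vec n)$ are even,
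so proposition \ref{p:star} gives the first assertion of the next statement.

\begin{proposition}\label{p:dark}
Let $1<L_{1}<\dots<L_{N}<\min_{l}\alpha_{l}$ and $c_{m}>0$. Put
\begin{equation}
  \varphi_{i}=\ln\alpha_{i}-\epsilon_{i}\ln\alpha_{\pi(i)},\qquad
  \chi_{i}(L)=\ln K_{i}(L)-\epsilon_{i}\ln K_{\pi(i)}(L).
\end{equation}
Then, with $\Omega$ defined by \eqref{Omega} and \eqref{Adark}, the function
\begin{equation}
  u(\vec n)=\pm\left[e^{(\vec\varphi,\vec n)}Q(\vec n)\right]^{\pm1}
  \qquad(\vec n\in\Lambda^{\pm}),
\end{equation}
where
\begin{equation}
  Q(\vec n)=\frac{\Omega(L_{1}^{2}E_{1},\dots,L_{N}^{2}E_{N})}
                 {\Omega(E_{1},\dots,E_{N})},\qquad
  E_{m}=c_{m}e^{(\vec\chi(L_{m}),\vec n)},
\end{equation}
is a real solution of \eqref{main}. It has the following properties.
\begin{enumerate}
\item[(i)] The quantities $|1+u(\vec n)u(\vec n+\vec b)|$ are bounded, and
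bounded away from zero, on the whole lattice.
\item[(ii)] For each nonzero $\vec v\in\mathbb{R}^{d}$, the function
$(\vec\chi(L),\vec v)$ has at most $d-1$ zeros in $1<L<\min_{l}\alpha_{l}$.
Hence any $d$ of the wave vectors $\vec\chi(L_{m})$ are linearly independent.
\item[(iii)] If $N\ge d$, then $Q$, regarded as a function on $\mathbb{R}^{d}$,
is not invariant under any nonzero translation.
\end{enumerate}
\end{proposition}

\noindent Properties (i)--(iii) are proved in appendix \ref{a:dark}.

For $N=1$, with $2\vartheta=\ln c+(\vec\chi(L),\vec n)$, we have
\begin{equation}
  Q(\vec n)=L\,\frac{\cosh(\vartheta+\ln L)}{\cosh\vartheta}.
\label{one}
\end{equation}
This is a plane front across which the amplitude of the background wave changes
by the factor $L^{2}$. For $d=3$ and generic $L$ it is not one of the solitons
of \cite{V17}. Indeed, regard the six denominators in \eqref{main} as functions
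of the phase factor $c$. By \eqref{diffs} they have six distinct zeros in all,
one for each step. In \cite{V17} they have at most four, one for each step of
\eqref{tetra}.

\subsection{Solitons on a linear background.}

Now make all $\lambda_{l}<0$ and write $\lambda_{l}=-\beta_{l}^{2}$ with
$\beta_{l}>0$. Take $q_{m}=-p_{m}$, and let $\tau(\vec x)$ be the value of
$\Omega$ at
\begin{equation}
  E_{m}=c_{m}\prod_{l=1}^{d}
  \left(\frac{\beta_{l}-p_{m}}{\beta_{l}+p_{m}}\right)^{x_{l}} .
\end{equation}
The step $\pm\vec f_{l}$ acts as $\T_{\pm\beta_{l}}$, so we attach to it the
number $\pm\beta_{l}$. For large $\zeta$ we have
$\T_{\zeta}=1-\zeta^{-1}\partial+O(\zeta^{-2})$, where
$\partial=\sum_{m}2p_{m}E_{m}\,\partial/\partial E_{m}$. Put
\begin{equation}
  z=z_{0}+\sum_{l=1}^{d}\beta_{l}x_{l}+\partial\ln\tau .
\label{zkink}
\end{equation}
The limit $\zeta\to\infty$ of \eqref{fay}, followed by the same reflection of
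$\vec h$ as before, gives
\begin{equation}
  z_{\vec g}-z_{\vec h}=(\xi-\eta)\,
  \frac{\tau\,\tau_{\vec g\vec h}}{\tau_{\vec g}\tau_{\vec h}},\qquad
  z_{\vec g\vec h}-z=(\xi+\eta)\,
  \frac{\tau_{\vec g}\tau_{\vec h}}{\tau\,\tau_{\vec g\vec h}} .
\label{diffs2}
\end{equation}
Thus $z$ solves \eqref{H1}, and we obtain a second family.

\begin{proposition}\label{p:kink}
Let $0<p_{1}<\dots<p_{N}<\min_{l}\beta_{l}$ and $c_{m}>0$. For all real $z_{0}$
outside a countable set, \eqref{zkink}, \eqref{uw} and
$w(\vec n)=z(\vec x(\vec n))$ give a real nonsingular $N$-soliton solution of
\eqref{main}. Any $d$ of its wave vectors are linearly independent.
\end{proposition}

\noindent Regularity and independence are proved in appendix \ref{a:dark}. For
$N=1$ the function $w$ is a linear function plus the kink $2pE/(1+E)$.

\section{Restriction on the couplings.}

We now drop the assumption $G=0$ and use no ansatz. By a \emph{rational wave} we
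mean a solution of \eqref{main} of the form
\begin{equation}
  u(\vec n)=e^{\pm(\vec\varphi,\vec n)}
  R^{\pm}\bigl(e^{(\vec\chi,\vec n)}\bigr)\qquad(\vec n\in\Lambda^{\pm}),
\end{equation}
where $\vec\varphi\in\mathbb{C}^{d}$, $\vec\chi\in\mathbb{R}^{d}$, and $R^{\pm}$
are rational functions, at least one of which has a pole in
$\mathbb{C}^{*}=\mathbb{C}\setminus\{0\}$. We call the wave a \emph{soliton} if
one of $R^{\pm}$ has exactly one pole there, of any order. This covers
\eqref{one} and both the bright and the dark profiles of \cite{V17}. We call the
wave \emph{oblique} if the $|\chi_{i}|$ are nonzero and pairwise distinct.
Equivalently, the $2d$ numbers $Z_{\vec b}=e^{(\vec\chi,\vec b)}$ are distinct.

Consider an oblique rational wave. A translation by $\vec e_{1}$ exchanges the
sublattices, so we may assume that the condition on the poles holds for $R^{+}$.
Put
\begin{equation}
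  P_{\vec b}(E)=e^{-(\vec\varphi,\vec b)}R^{+}(E)R^{-}(Z_{\vec b}E),\qquad
  J_{\vec b}=\frac{P_{\vec b}}{1+P_{\vec b}} .
\end{equation}
Since $e^{(\vec\chi,\vec n)}$ takes infinitely many values on each sublattice,
\eqref{main} yields two identities in $E$:
\begin{gather}
  \sum_{\vec b}\Gamma_{\vec b}J_{\vec b}(E)=0,
\label{even}\\
  \sum_{\vec b}\Gamma_{\vec b}\,e^{-(\vec\varphi,\vec b)}
  \frac{R^{+}(E/Z_{\vec b})}{1+P_{\vec b}(E/Z_{\vec b})}=0 .
\label{odd}
\end{gather}

Let $\nu$ be the highest order of a pole of $R^{+}$ in $\mathbb{C}^{*}$, and let
$\Pi\subset\mathbb{C}^{*}$ be the set of poles of this order. Call a pair
$(p,\vec b)$ with $p\in\Pi$ \emph{screened} if $R^{-}$ vanishes at $Z_{\vec b}p$
to order at least $\nu$. If the pair is not screened, then $P_{\vec b}$ has a
pole at $p$, and so $J_{\vec b}(p)=1$.

If the pair is screened, then the term $\vec b$ of \eqref{odd} has a pole of
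order at least $\nu$ at $E=Z_{\vec b}p$, because its denominator is finite
there. In any term $\vec b'$ with $Z_{\vec b}p/Z_{\vec b'}\notin\Pi$, the
denominator tends to $1$ and the numerator has at most a pole of order $\nu-1$.
Such terms cannot cancel that pole. Therefore
\begin{equation}
  (p,\vec b)\text{ is screened}\quad\Longrightarrow\quad
  Z_{\vec b}\,p/Z_{\vec b'}\in\Pi\ \text{ for some }\vec b'\ne\vec b .
\label{screen}
\end{equation}
For a soliton $\Pi=\{p\}$, so no pair is screened. Then \eqref{even} at $E=p$
reads $2G=0$.

For general $\Pi$, add the equations \eqref{even} at $E=tp$ over $p\in\Pi$ and
let $t\to1$. Group the screened pairs by the value $y=Z_{\vec b}p$. Multiplying
\eqref{odd} by $R^{-}(E)$ gives
$\sum_{\vec b}\Gamma_{\vec b}J_{\vec b}(ty/Z_{\vec b})=0$. The terms of this sum
with $y/Z_{\vec b}\in\Pi$ form the group in question, and the other terms tend
to zero. So each group contributes nothing in the limit, and the sum of
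$\Gamma_{\vec b}$ over the unscreened pairs is zero. This sum is not empty: by
\eqref{screen}, a pair with the largest $|p|$ and the largest $Z_{\vec b}$ is
not screened.

Conversely, let $G=0$. By proposition \ref{p:dark}(ii) with
$\vec v=\vec b-\vec b'$, the soliton \eqref{one} is oblique for all but finitely
many $L$. We have proved the following.

\begin{proposition}\label{p:nec}
For every $d\ge2$, equation \eqref{main} has an oblique soliton if and only if
$\sum_{i}\Gamma_{i}=0$. If it has any oblique rational wave, then
$\sum_{i}m_{i}\Gamma_{i}=0$ for some nonnegative integers $m_{i}$, not all zero.
\end{proposition}

Obliqueness cannot simply be omitted. Let $d=3$ and $\Gamma_{1}=-\Gamma_{2}$, so
that $G=\Gamma_{3}\ne0$. Take $\vec\chi=(1,1,0)$, $\vec\varphi=(0,0,1)$,
$R^{-}=1+E$ and $R^{+}=-\cosh(1)/(1+E)$. In \eqref{main} the terms of the first
two directions cancel each other, and so do the two terms of the third.

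\section{Algebraic entropy.}

Choose a direction $j$ as time. Equation \eqref{main} can be solved rationally
for $u(\vec n+\vec e_{j})$. Hence $u(k\vec e_{j})$ is a rational function of the
Cauchy data on the layers $n_{j}=0,1$. Let $\Delta_{k}$ be its degree, that is,
the larger of the total degrees of its numerator and denominator in lowest
terms. The algebraic entropy is $\liminf_{k}k^{-1}\ln\Delta_{k}$, and its
vanishing is a standard criterion of integrability \cite{BV99,Vi06}. We bound it
from below by means of a periodic reduction.

There are two cases, each with its own constants $\mu$, $\kappa$ and $\Gamma'$.
\begin{enumerate}
\item[(a)] $G=0$ and $d\ge3$. Choose $i\ne j$ such that $\Gamma_{i}$ and
$\Gamma_{j}$ have the same sign. Put $\mu=2$, $\kappa=-2\Gamma_{i}/\Gamma_{j}$,
$\Gamma'=\Gamma_{i}$ and $\sigma(\vec n)=(-1)^{n_{i}+n_{j}}$.
\item[(b)] $G\ne0$ and $d\ge2$. Choose $j$ with $\Gamma_{j}/G<1$, which is
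possible because these ratios add up to $1$. Put $\mu=1$,
$\kappa=2G/\Gamma_{j}$, $\Gamma'=0$ and $\sigma(\vec n)=(-1)^{n_{j}}$.
\end{enumerate}
In both cases $\kappa\notin[0,2]$. The substitution
$u(\vec n)=\sqrt{-1}\,\sigma(\vec n)Y_{n_{j}}$ turns \eqref{main} into
\begin{equation}
  \Gamma_{j}\left[\frac{Y_{k+1}}{1+Y_{k}Y_{k+1}}
  +\frac{Y_{k-1}}{1+Y_{k}Y_{k-1}}\right]
  =\frac{2(G-\Gamma_{j}-\Gamma')Y_{k}}{1-Y_{k}^{2}}
  -\frac{2\Gamma'Y_{k}}{1+Y_{k}^{2}} .
\end{equation}
After multiplication by $1-Y_{k}^{2}$ this becomes
\begin{equation}
  \Gamma_{j}(s_{k}+s_{k-1})=2GY_{k}-2\Gamma'\frac{2Y_{k}}{1+Y_{k}^{2}},\qquad
  s_{k}=\frac{Y_{k}+Y_{k+1}}{1+Y_{k}Y_{k+1}} .
\end{equation}
The involution $\theta(y)=(1-y)/(1+y)$ satisfies
$\theta(yy')=[\theta(y)+\theta(y')]/[1+\theta(y)\theta(y')]$. With
$Y_{k}=\theta(y_{k})$ we therefore obtain the map
\begin{equation}
  s_{k}=\kappa\,\theta(y_{k}^{\mu})-s_{k-1},\qquad
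  y_{k+1}=\theta(s_{k})/y_{k}.
\label{map}
\end{equation}

Start with $y_{1}=t$ and a constant $s_{0}\notin\pm1+\kappa\mathbb{Z}$, so that
$y_{0}=\theta(s_{0})/t$. Let $D_{k}$ be the degree of $y_{k}(t)$ for $k\ge1$,
and put $D_{0}=0$. In appendix \ref{a:deg} we show that all iterates are well
defined and that
\begin{equation}
  D_{1}=1,\qquad
  D_{k+1}=\begin{cases}3D_{k}&(\mu=2),\\ 2D_{k}+D_{k-1}&(\mu=1).\end{cases}
\label{deg}
\end{equation}

None of the denominators $1\pm Y_{k}^{2}$ and $1+Y_{k}Y_{k+1}$ vanishes
identically in $t$, because $y_{k}$ is not constant and
$y_{k}y_{k+1}=\theta(s_{k})\not\equiv-1$. So every step of the general evolution
is regular on these data, and we may substitute them into $u(k\vec e_{j})$. Up
to sign, the data are two M\"obius functions of $t$. The result thus has degree
at most $2\Delta_{k}$, which means that $\Delta_{k}\ge D_{k}/2$.

\begin{proposition}\label{p:ent}
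If $d\ge3$ and $G=0$, then equation \eqref{main} has algebraic entropy at least
$\ln3$ in some coordinate direction. If $d\ge2$ and $G\ne0$, then it has
algebraic entropy at least $\ln(1+\sqrt2)$ in some coordinate direction.
\end{proposition}

The only case left out is $d=2$, $G=0$, the known integrable lattice.

\section{Conclusion.}

The twisted cycles \eqref{twist} carry the reduction and the $N$-soliton
solutions of the logarithmic model from three dimensions to any dimension, with
no condition on the nonzero couplings other than $\sum_{i}\Gamma_{i}=0$. This
condition is also necessary for an oblique soliton to exist.

For $d\ge3$ the model has $N$-soliton solutions for all $N$ together with
positive entropy. The two facts are compatible because the solitons belong to an
integrable sector described by functions of one variable, whereas the Cauchy
data are functions of $d-1$ variables. Only for $d=2$ are the two of the same
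size.

We have not obtained bright solitons whose wave vectors span $\mathbb{R}^{d}$
for $d\ge4$. Those of \cite{V17} come from the tetrahedral star, which by
proposition \ref{p:class} has no analogue there, but this does not exclude
another construction. Nor have we classified the waves with several poles or the
non-oblique waves for $G\ne0$.

\appendix

\section{Proof of proposition \ref{p:class}.}\label{a:class}

In a nondegenerate star the $2d$ vectors
$\vec\gamma_{\pm\vec e_{i}}=\vec s/2\pm\vec a_{i}$ are distinct. Consider the
graph whose vertices are the steps and whose edges are the pairs
$\{\vec g_{\vec b},\vec h_{\vec b}\}$. Taking for $\phi$ in \eqref{S2} the
indicator function of a vertex, we see that no vertex has degree one.

The vector $\vec s$ has $d\ge3$ different unordered decompositions \eqref{S1}.
Up to relabelling and reflections, it is one of the following.

\emph{$\vec s=2\vec f_{1}+2\vec f_{2}$ or $2\vec f_{1}+\vec f_{2}+\vec f_{3}$.}
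There is only one decomposition, so these cases do not occur.

\emph{$\vec s=\vec f_{0}+\vec f_{1}+\vec f_{2}+\vec f_{3}$.} There are exactly
three decompositions, and they give case (i).

\emph{$\vec s=2\vec f_{1}$.} The decompositions are
$(\vec f_{1}+\vec f_{l})+(\vec f_{1}-\vec f_{l})$. The vertex $\vec f_{l}$ then
has degree one, which is impossible.

\emph{$\vec s=\vec f_{1}+\vec f_{2}$.} The decompositions are
$(\vec f_{1}+\vec g)+(\vec f_{2}-\vec g)$ with
$\vec g\ne\pm\vec f_{1},\pm\vec f_{2}$. Suppose that one of them is used, with
coupling $\Gamma_{i}$. Since $\vec g$ cannot have degree one, the decomposition
with $-\vec g$ is used as well, with some coupling $\Gamma_{j}$. Condition
\eqref{S2} at the vertices $\pm\vec g$ gives
\[
  \frac{\Gamma_{i}}{\lambda(\vec g)-\lambda_{1}}
  +\frac{\Gamma_{j}}{\lambda(\vec g)-\lambda_{2}}=0,\qquad
  \frac{\Gamma_{i}}{\lambda(\vec g)-\lambda_{2}}
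  +\frac{\Gamma_{j}}{\lambda(\vec g)-\lambda_{1}}=0 .
\]
Hence $\lambda(\vec g)=(\lambda_{1}+\lambda_{2})/2$. This fixes $\vec g$ up to
sign, so $d=2$, a contradiction.

\emph{$\vec s=0$.} Identify opposite steps. This gives a multigraph with $d$
edges on the indices $l$ that are used. All its degrees are at least two, so it
has at most $d$ vertices. It has at least $d$ vertices, because the $\vec a_{i}$
are independent. It is therefore a disjoint union of cycles, without loops.
After relabelling and reflections,
$\vec a_{i}=\vec f_{i}-\epsilon_{i}\vec f_{\pi(i)}$. The determinant of these
vectors is the product over the cycles of $1-\prod\epsilon_{i}$, so
$\prod\epsilon_{i}=-1$ on each cycle. Finally, \eqref{S2} at the vertex
$\vec f_{\pi(i)}$ says that $\Gamma_{i}/(\lambda_{i}-\lambda_{\pi(i)})$ is
unchanged by $i\mapsto\pi(i)$. This is case (ii).

\section{Proof of propositions \ref{p:dark} and \ref{p:kink}.}\label{a:dark}

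(i) The tau-functions and their translates are polynomials in the $E_{m}$ with
the same monomials and with positive coefficients. The ratio of any two of them
therefore lies between two positive constants. For $\vec n\in\Lambda^{+}$,
$\vec g=\vec g_{\vec b}$ and $\vec h=\vec h_{\vec b}$, equation \eqref{diffs}
gives
\[
  1+u(\vec n)u(\vec n+\vec b)=1-\frac{z}{z_{\vec g\vec h}}
  =\left(1-\frac{1}{\xi\eta}\right)
  \frac{\tau^{(1)}_{\vec g}\tau^{(1)}_{\vec h}}
       {\tau^{(0)}\tau^{(2)}_{\vec g\vec h}} .
\]
Here $\xi\eta\ne1$, because $\lambda(\vec g)\ne\lambda(\vec h)$.

(ii) Extend \eqref{xn} to $\mathbb{R}^{d}$ and put $\vec x=\vec x(\vec v)\ne0$.
The function $(\vec\chi(L),\vec v)=\sum_{l}x_{l}\ln K_{l}(L)$ vanishes at $L=1$,
and its derivative is
\[
  -\frac1L\sum_{l=1}^{d}
  \frac{x_{l}\,(\alpha_{l}-\alpha_{l}^{-1})}{\lambda_{l}-(L+L^{-1})} .
\]
Since the $\lambda_{l}$ are distinct, the sum is a nonzero rational function of
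$L+L^{-1}$ with at most $d-1$ zeros. The map $L\mapsto L+L^{-1}$ is injective
for $L>1$. Rolle's theorem now gives (ii).

(iii) The function $Q$ is a weighted mean of the numbers
$\prod_{m\in I}L_{m}^{2}$, the weights being the terms of \eqref{Omega}. Since
$0<K_{l}(L_{m})<1$, all $E_{m}$ tend to $0$, or all to $\infty$, when
$\vec x=t(1,\dots,1)$ and $t\to\pm\infty$. Hence
\[
  \sup Q\,/\inf Q=\prod_{m=1}^{N}L_{m}^{2}.
\]
Suppose that $Q(\vec n+\vec v)=Q(\vec n)$ for all $\vec n\in\mathbb{R}^{d}$. Let
$I_{+}$ and $I_{0}$ be the sets of $m$ for which $(\vec\chi(L_{m}),\vec v)$ is
positive and zero. In $Q(\vec n)=\lim_{k\to\infty}Q(\vec n+k\vec v)$ only the
weights with $I_{+}\subseteq I\subseteq I_{+}\cup I_{0}$ survive. Hence
$\sup Q/\inf Q\le\prod_{m\in I_{0}}L_{m}^{2}$. As all $L_{m}>1$, this forces
$I_{0}=\{1,\dots,N\}$, and then $\vec v=0$ by (ii).

In proposition \ref{p:kink} we have $\tau>0$. So $w$ is finite, and by
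\eqref{diffs2} it takes different values at adjacent sites. It has a zero only
for countably many $z_{0}$. The argument for (ii) applies to
$\sum_{l}x_{l}\ln[(\beta_{l}-p)/(\beta_{l}+p)]$, which vanishes at $p=0$ and has
the derivative $-2\sum_{l}x_{l}\beta_{l}/(\beta_{l}^{2}-p^{2})$.

\section{Proof of \eqref{deg}.}\label{a:deg}

We count preimages of singular values, an idea due to Halburd \cite{Ha17}
(see \cite{Ma24} for lattice equations). Fix a point $t_{0}$ of the Riemann
sphere, and recall that $\kappa\notin[0,2]$.

\emph{Zeros and poles of $y_{k}$.} Suppose that $y_{k}(t_{0})\in\{0,\infty\}$
for some $k\ge1$, and let $k_{0}$ be the first such index. Put
$\delta=\theta(y_{k_{0}}(t_{0}))=\pm1$ and $c=s_{k_{0}-1}(t_{0})$. Then
$c=\delta$ if $k_{0}>1$, and $c=s_{0}$ if $k_{0}=1$. Induction in \eqref{map}
gives, for $r\ge1$,
\[
  s_{k_{0}-1+r}(t_{0})=(-1)^{r-1}(r\kappa\delta-c)\ne\pm1,\qquad
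  \operatorname{ord}_{t_{0}}y_{k_{0}+r}
  =(-1)^{r}\operatorname{ord}_{t_{0}}y_{k_{0}} .
\]
The inequality holds because $r\kappa\ne0,2$ and by the choice of $s_{0}$. At
$t_{0}=0$ this induction shows that all iterates are well defined and that no
$y_{k}$ is constant. In general it shows that $\theta(s_{k})$ is finite and
nonzero at every zero and pole of $y_{k}$. There is thus no cancellation in
$y_{k+1}=\theta(s_{k})/y_{k}$, and
\begin{equation}
  D_{k+1}=D_{k}+\deg s_{k}\qquad(k\ge1).
\label{c1}
\end{equation}

\emph{Poles of $s_{k}$.} Now let $k_{0}\ge1$ be the first index with
$y_{k_{0}}(t_{0})^{\mu}=-1$, and let $m$ be the multiplicity of this value. The
$s_{k}$ with $k<k_{0}$ are finite at $t_{0}$. If there is no such index, all
$s_{k}$ are finite at $t_{0}$.

Put $\eta_{k_{0}}=y_{k_{0}}(t_{0})$ and $\eta_{k+1}=-1/\eta_{k}$. If $\mu=2$,
then $\eta_{k}^{\mu}=-1$ for all $k\ge k_{0}$. If $\mu=1$, then $\eta_{k}$
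alternates between $-1$ and $1$. Let $N_{k}$ be the number of $l\in[k_{0},k]$
with $\eta_{l}^{\mu}=-1$, and put
\[
  \rho_{k}=\kappa N_{k}/\mu-(k-k_{0}).
\]
Since $N_{k}/\mu\ge(k-k_{0}+1)/2$, either of the values $\rho_{k}=0,1$ would
imply $\kappa\in[0,2]$. So $\rho_{k}\ne0,1$.

We claim that for all $k\ge k_{0}$, near $t_{0}$,
\[
  y_{k}=\eta_{k}e^{-2\varepsilon_{k}},\qquad
  \operatorname{ord}_{t_{0}}\varepsilon_{k}=m,\qquad
  \lim_{t\to t_{0}}\varepsilon_{k}s_{k}=\rho_{k}.
\]
In this parametrization $\theta(y_{k}^{\mu})=\coth\mu\varepsilon_{k}$ if
$\eta_{k}^{\mu}=-1$, and $\theta(y_{k}^{\mu})$ is finite otherwise. This gives
the claim for $k=k_{0}$. Assume it for $k$. As $\rho_{k}\ne0$, the function
$s_{k}$ has a pole of order $m$. The second equation of \eqref{map} then gives
$\varepsilon_{k+1}=\operatorname{artanh}(1/s_{k})-\varepsilon_{k}$. Hence
$\varepsilon_{k+1}s_{k}\to1-\rho_{k}\ne0$, and $\varepsilon_{k+1}$ has order
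$m$. The first equation of \eqref{map} gives
\[
  \varepsilon_{k+1}s_{k+1}\to\kappa(N_{k+1}-N_{k})/\mu-(1-\rho_{k})=\rho_{k+1},
\]
which proves the claim.

Thus $s_{k}$ has a pole of order exactly $m$ at $t_{0}$ for every $k\ge k_{0}$.
For $\mu=2$ the poles of $s_{k}$ are the zeros of $1+y_{k}^{2}$, with the same
multiplicities, so $\deg s_{k}=2D_{k}$. For $\mu=1$ they are the zeros of
$1+y_{k}$ (when $k-k_{0}$ is even) and, if $k\ge2$, the zeros of $1+y_{k-1}$
(when $k-k_{0}$ is odd). So $\deg s_{k}=D_{k}+D_{k-1}$. Together with \eqref{c1}
this gives \eqref{deg}.

\begin{thebibliography}{99}

\bibitem{V17} V.E. Vekslerchik, Solitons of a simple nonlinear model on the
cubic lattice, arXiv:1710.08651 (2017).

\bibitem{A00} V.E. Adler, On the structure of the B\"acklund transformations for
the relativistic lattices, J. Nonlinear Math. Phys. \textbf{7} (2000) 34.

\bibitem{A01} V.E. Adler, Discrete equations on planar graphs, J. Phys. A
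\textbf{34} (2001) 10453.

\bibitem{BS02} A.I. Bobenko and Yu.B. Suris, Integrable systems on quad-graphs,
Int. Math. Res. Not. (2002) 573.

\bibitem{ABS03} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Classification of
integrable equations on quad-graphs. The consistency approach, Commun. Math.
Phys. \textbf{233} (2003) 513.

\bibitem{AV04} V.E. Adler and A.P. Veselov, Cauchy problem for integrable
discrete equations on quad-graphs, Acta Appl. Math. \textbf{84} (2004) 237.

\bibitem{LN09} S. Lobb and F.W. Nijhoff, Lagrangian multiforms and
multidimensional consistency, J. Phys. A \textbf{42} (2009) 454013.

\bibitem{BPS14} R. Boll, M. Petrera and Yu.B. Suris, What is integrability of
discrete variational systems?, Proc. R. Soc. A \textbf{470} (2014) 20130550.

\bibitem{H81} R. Hirota, Discrete analogue of a generalized Toda equation,
J. Phys. Soc. Japan \textbf{50} (1981) 3785.

\bibitem{M82} T. Miwa, On Hirota's difference equations, Proc. Japan Acad. A
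\textbf{58} (1982) 9.

\bibitem{V14} V.E. Vekslerchik, Soliton Fay identities: I. Dark soliton case,
J. Phys. A \textbf{47} (2014) 415202.

\bibitem{NAH09} F.W. Nijhoff, J. Atkinson and J. Hietarinta, Soliton solutions
for ABS lattice equations: I. Cauchy matrix approach, J. Phys. A \textbf{42}
(2009) 404005.

\bibitem{HZ09} J. Hietarinta and D.-J. Zhang, Soliton solutions for ABS lattice
equations: II. Casoratians and bilinearization, J. Phys. A \textbf{42} (2009)
404006.

\bibitem{BV99} M.P. Bellon and C.-M. Viallet, Algebraic entropy, Commun. Math.
Phys. \textbf{204} (1999) 425.

\bibitem{Vi06} C.-M. Viallet, Algebraic entropy for lattice equations,
arXiv:math-ph/0609043 (2006).

\bibitem{Ha17} R.G. Halburd, Elementary exact calculations of degree growth and
entropy for discrete equations, Proc. R. Soc. A \textbf{473} (2017) 20160831.

\bibitem{Ma24} T. Mase, Exact calculation of degrees for lattice equations: a
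singularity approach, arXiv:2402.16206 (2024).

\end{thebibliography}

\end{document}
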